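\documentclass{ws-procs975x65}

\begin{document}

\title{New spin-spin results at 6PN via a self-accelerating binary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational interaction bilinear in the spins of two compact
objects is known through fifth Post-Newtonian order. Here we obtain its
sixth order contribution to the binding energy of circular orbits, for
aligned spins and any mass ratio. The four-loop term, which first order
self-force theory cannot reach, is extracted from the coupling of two
gyroscopes on an exact solution with masses of opposite sign.
\end{abstract}

\bodymatter

\section*{}

The effective field theory NRGR \cite{nrgr} organizes the Post-Newtonian
(PN) expansion in Feynman diagrams, and one of its first applications was
the spin-spin potential at 3PN \cite{source,nlo}. The $S_1S_2$ sector has
since been completed at 4PN \cite{nnlo} and at 5PN \cite{anto,n3lo}. At
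6PN we have the scattering angle through $G^4$ \cite{ah} and the
precession of a gyroscope to first order in the mass ratio \cite{sf}.
Neither contains the four-loop terms $G^5m_1^2m_2^2S_1S_2/r^7$. Our aim is
to include them, and so complete the $S_1S_2$ binding energy at 6PN for
circular orbits with both spins along the orbital axis. Set $G=c=1$,
$M=m_1+m_2$, $\nu=m_1m_2/M^2$ and $x=(M\Omega)^{2/3}$, with $\Omega$ the
orbital frequency. We will find
\begin{eqnarray}
E^{S_1S_2}_{6pn}&=&\frac{S_1S_2}{M^3}x^7\bigg\{\frac{6435}{128}
-\bigg[\frac{67307}{1920}+\frac{17435\pi^2}{3072}+\frac{2728}{15}\gamma_E
+\frac{1848}{5}\ln2+\frac{1364}{15}\ln x\bigg]\nu\nonumber\\
&&+\left(\frac{8572949}{10368}-\frac{2695\pi^2}{108}\right)\nu^2
+\frac{386023}{15552}\nu^3+\frac{10835}{93312}\nu^4\bigg\}.\label{main}
\end{eqnarray}
The first line is a translation of the results of Ref.~\cite{sf}. The
second line is new.

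The diagrams are polynomial in the masses, so they also describe Bondi's
runaway pair, in which a negative mass chases a positive one. That
solution is known exactly \cite{bondi,ik}, and such a pair was recently
used to test the spinless dynamics \cite{lmwz}. We first show that a
single unknown number controls the second line of (\ref{main}), in a
circular orbit analogue of the mass dependence of the scattering angle
\cite{poly,anto}. We then compute this number by placing spins on the
pair. All expansions are formal series, as usual in PN theory, and
$S_1^2$ and $S_2^2$ are dropped throughout.\\

For a circular binary both worldlines are orbits of the Killing vector
$\xi=\partial_t+\Omega\partial_\phi$. Minus the effective action per unit
time is the free energy $F=E-\Omega J$, where $J$ includes the spins. The
first law \cite{bbl} reads
\begin{equation}
E=F-\Omega\frac{\partial F}{\partial\Omega},\qquad
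\frac{\partial F}{\partial m_i}=N_i,\qquad
\frac{\partial F}{\partial S_i}=-\Psi_i .\label{law}
\end{equation}
Here $N_i$ is the redshift, and $\Psi_i$ is the rate at which a frame
dragged by $\xi$ turns relative to a gyroscope on body $i$. With
$p=m_1m_2$, $\Delta=m_1-m_2$, $S_\pm=S_1\pm S_2$ and $Y=\nu x$ we write
\begin{equation}
F=M+MYf_0+\Omega\Big(S_+f_++\frac{\Delta}{M}S_-xf_-\Big)
+\frac{S_1S_2}{M^3}x^3f_{12}.
\end{equation}
The published results \cite{anto,sf} contain the following terms
$x^nY^k$ with $k\le n$:
\begin{eqnarray}
f_0&\supset&-\tfrac32+x\big(-\tfrac98+\tfrac{19}{16}Y\big)
+x^2\big[-\tfrac{27}{16}+\big(\tfrac{6889}{384}-\tfrac{41\pi^2}{64}\big)Y
-\big(\tfrac{71207}{2304}-\tfrac{451\pi^2}{384}\big)Y^2\big],\nonumber\\
f_+&\supset&-1+x\big(\tfrac34+\tfrac54Y\big)
+x^2\big[\tfrac9{16}+\tfrac3{16}Y
-\big(\tfrac{3091}{192}+\tfrac{29\pi^2}{64}\big)Y^2\big],\nonumber\\
f_-&\supset&-\tfrac34+x\big(-\tfrac9{16}+\tfrac{39}8Y\big),\label{data}\\
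f_{12}&\supset&-1+x\big(-\tfrac12+\tfrac{143}{24}Y\big)
+x^2\big[-\tfrac{15}8+\big(\tfrac{2107}{48}-\tfrac{41\pi^2}{32}\big)Y\big].
\nonumber
\end{eqnarray}
We are after the coefficients of $x^2Y^2$, $xY^3$ and $Y^4$ in $f_{12}$.

Only potential gravitons contribute to these coefficients. Radiation modes
enter the $S_1S_2$ sector at 6PN in two ways. One is the mass quadrupole
tail, of size $M\nu^2x^5$, evaluated on an orbit perturbed by
$\delta r/r\propto S_1S_2x^2/(\nu M^4)$. The other is the tail of the
current quadrupole $\sum_ix_iS_i$. Both add to $f_{12}$ a term linear in
$\nu$. The remaining hereditary effects, and the tidal operators, first
produce $S_1S_2$ terms at higher order.

Let $r$ be the separation in harmonic coordinates and $N$ the flat space
norm of $\xi$ at the midpoint of the two bodies. In the rest frame of that
point, $\xi/N$ is the sum of a time translation, a boost along the line of
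centers with acceleration $A$, and a rotation with angular velocity
$\omega$, where
\begin{equation}
\omega=\Omega/N^2,\qquad A^2=-h\omega^2,\qquad h\equiv N^2-1 .
\end{equation}
With the covariant spin condition each diagram is Poincar\'e invariant and
is a monomial in the masses. In the potential region each time derivative
brings a power of $A$ or $\omega$. Hence $F$ is the extremum of $Nf$ over
$r$ and $N$, where $f/r$ is a power series in $Ar$, $\omega r$, $m_i/r$
and $S_i/r^2$ with numerical coefficients.\footnote{The ultraviolet poles
and logarithms met at these orders are removed by shifting the worldlines,
which preserves this form. The infrared poles mirror the tails, and like
them do not affect the coefficients we use.}

This series can be ordered as we please, and for either sign of the
masses. Take $p=-m^2<0$. Give weight zero to $r$, weight one to $A$,
$\omega$, $m$ and $S_i$, and weight two to $M$. On a Kepler orbit this is
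an expansion in $|\nu|^{-1/2}$ at fixed $Y$. A further expansion in $Y$
returns the PN series, because both start from the same nondegenerate
Newtonian extremum. The terms of lowest weight are
\begin{equation}
f=M+mAr+\frac{m^2}{r}-\omega S_+-\frac{S_1S_2}{r^3}+\dots
\end{equation}
We eliminate $r=(m/A)^{1/2}(1+\dots)$. At each weight the result is a
polynomial in $M$ and $\omega/A$. The operator $N\partial_N$ preserves
this property, since $N\partial_N\omega=-2\omega$ and
$N\partial_NA=-A(1+\omega^2/A^2)$. The leading equation for $N$ therefore
has the form
\[
{\cal E}\equiv M+(\mbox{polynomial in }\omega/A
\mbox{, independent of }M)=0 .
\]
A term $MW$ of higher weight equals ${\cal E}W$ plus a term with one power
of $M$ less. The redefinition $N\to N(1-W)$ removes ${\cal E}W$ and
generates only polynomial terms of still higher weight. By induction, $M$
can be removed from every term but the first. We choose to keep an
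explicit factor $\Delta=2m+\dots$ in front of $S_-$.

Finally, $f$ is invariant under time reversal,
$(\omega,S_i)\to-(\omega,S_i)$, and under exchange of the bodies,
$(m,A,S_-)\to-(m,A,S_-)$. Defining $\ell=-(m^3A)^{1/2}$, dimensional
analysis leaves
\begin{equation}
F=\mathop{\rm ext}_N\,N\Big[M+\ell g_0+\omega S_+g_+
+\omega S_-\frac{\Delta\ell}{p}g_-+S_1S_2\frac{\ell^3}{p^3}g_{12}\Big].
\label{nf}
\end{equation}
{\it Each $g$ is a power series in $\eta=\ell^2/p$ whose coefficients are
polynomials in $1/h$.}

To compare with (\ref{data}) put $h=Y\lambda^4$, so that
$\ell=MY\lambda/N$ and $\eta=xY\lambda^2/N^2$. Let
$D=\lambda\partial_\lambda$ and
\begin{equation}
{\cal F}_0=N+Y\lambda g_0,\qquad {\cal F}_+=g_+/N,\qquad
{\cal F}_-=\lambda g_-/N^2 .
\end{equation}
At the solution $\lambda=1+\dots$ of $D{\cal F}_0=0$ we have
$1+Yf_0={\cal F}_0$, $f_\pm={\cal F}_\pm$ and
\begin{equation}
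f_{12}=\frac{\lambda^3g_{12}}{N^2}
-\frac{(D{\cal F}_+)^2-(x^2-4xY)(D{\cal F}_-)^2}{D^2{\cal F}_0}.\label{f12}
\end{equation}
A term $\eta^nh^{-j}$ first contributes at $x^nY^{n-j}$. The terms
$x^nY^k$ with $k\le n$ therefore fix the $g$'s, and those with $k>n$
follow from them. From (\ref{data}), and the absence of negative powers
of $Y$,
\begin{eqnarray}
g_0&=&-2-\eta\big(\tfrac18+\tfrac9{8h}\big)
+\eta^2\big[-\tfrac5{256}+\big(\tfrac{5593}{384}-\tfrac{41\pi^2}{64}\big)\tfrac1h
-\tfrac{405}{256h^2}\big]+\dots,\nonumber\\
g_+&=&-1+\eta\big(3+\tfrac3{4h}\big)
+\eta^2\big[-\tfrac{431}{72}-\tfrac{2\pi^2}3+\tfrac{87}{32h}
+\tfrac9{32h^2}\big]+\dots,\nonumber\\
g_-&=&-\tfrac34+\eta\big(\tfrac{231}{64}-\tfrac{45}{64h}\big)+\dots,\label{gs}\\
g_{12}&=&-1+\tfrac{27}{16}\eta\big(1-\tfrac1h\big)
+\eta^2\big[X+\big(\tfrac{4321}{256}-\tfrac{123\pi^2}{128}\big)\tfrac1h
-\tfrac{3429}{512h^2}+\tfrac9{32h^3}\big]+\dots\nonumber
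\end{eqnarray}
Only the number $X$ is unknown.

It is convenient to evaluate (\ref{f12}) in variables $w,\zeta$ defined by
$Y=w(1-w)^{-1/3}$ and $\zeta=x(1-w)^{1/3}$. Through $\zeta^2$ and total
degree four the extremum is at
\begin{eqnarray}
\ln\lambda&=&-\tfrac16\ln(1-w)
+\zeta\big(-\tfrac3{16}-\tfrac58w+\tfrac14w^2+\tfrac16w^3\big)\nonumber\\
&&+\zeta^2\big[-\tfrac{117}{128}-\big(\tfrac{2215}{576}-\tfrac{41\pi^2}{384}\big)w
+\big(\tfrac{39031}{1728}-\tfrac{1025\pi^2}{1152}\big)w^2\big].
\end{eqnarray}
The two terms of (\ref{f12}) become $(1-w)^{1/2}P-(1-w)^{3/2}Q$, with
\begin{eqnarray}
P&=&-1+\zeta\big(-\tfrac98+\tfrac92w-\tfrac{13}4w^2+\tfrac12w^3\big)\nonumber\\
&&+\zeta^2\big[\tfrac9{32w}-\tfrac{297}{64}
+\big(\tfrac{1693}{48}-\tfrac{41\pi^2}{32}\big)w
+\big(X-\tfrac{526867}{4608}+\tfrac{779\pi^2}{192}\big)w^2\big],\nonumber\\
Q&=&\tfrac{2w}{3-2w}
+\zeta\big(-\tfrac58-\tfrac53w-\tfrac{193}{36}w^2+\tfrac{106}{27}w^3\big)\nonumber\\
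&&+\zeta^2\big[\tfrac9{32w}-\tfrac{159}{64}-\tfrac{571}{64}w
+\big(\tfrac{35821}{864}-\tfrac{215\pi^2}{144}\big)w^2\big].
\end{eqnarray}
Substituting $w=Y-Y^2/3+Y^4/81+\dots$ we recover (\ref{data}), and in
addition
\begin{eqnarray}
f_{12}&\supset&-\tfrac16Y+\tfrac{53}{72}Y^2-\tfrac{13}{48}Y^3
-\tfrac{49}8xY^2\nonumber\\
&&-\tfrac{985}{31104}Y^4-\tfrac{35093}{5184}xY^3
+\big(X-\tfrac{3154537}{13824}+\tfrac{269\pi^2}{36}\big)x^2Y^2 .\label{pred}
\end{eqnarray}
The four terms in the first line were not used as input, and they agree
with Refs.~\cite{anto,n3lo}.\\

We now turn to $X$. For $\omega=0$ the same series $f$ describes two
bodies that follow the orbits of a boost with surface gravity $\kappa$, so
that $N=\kappa/A$. The redefinitions leading to (\ref{nf}) are polynomial
in $\omega$ and remain valid. Thus $K=F/\kappa$ is given by
\begin{equation}
K=\mathop{\rm ext}_\ell\,\frac{m^3}{\ell^2}
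\Big[M+\ell g_0+S_1S_2\frac{\ell^3}{p^3}g_{12}\Big]_{1/h=0}.\label{boost}
\end{equation}
Without spins this configuration is the Weyl metric \cite{ik}
\begin{equation}
ds^2=-e^{2U}d\tau^2+e^{-2U}\big[e^{2k}(d\rho^2+dz^2)+\rho^2d\phi^2\big],
\label{weyl}
\end{equation}
where $k_\rho=\rho(U_\rho^2-U_z^2)$ and $k_z=2\rho U_\rho U_z$. The
function $U=U_0+U_1+U_2$ is the Newtonian potential of three rods. Rod 0
is the acceleration horizon. Rods 1 and 2 have signed half lengths
$\sigma_i$, and we choose the unit of length so that their centers are at
$z=\pm\frac12$. We normalize $\tau$ so that $e^{2U_0}=1+2tz$ on the axis,
which defines a parameter $t=\kappa$.

Two rods whose centers are a distance $d$ apart contribute
$\ln\frac{d^2-(\sigma+\sigma')^2}{d^2-(\sigma-\sigma')^2}$ to $k$ on the
axis between them. Free fall requires $k=0$ on the axis, and gives
\begin{equation}
\sigma_{1,2}=\pm\frac{t(1\pm t)}{1+t^2},\qquad
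N_{1,2}^2=\frac{(1\pm t)^3}{1+t^2},\qquad m_i=\frac{\sigma_i}{N_i}.
\end{equation}
Here $N_i=e^{U-U_i}$ at the ends of rod $i$, and $m_i$ is the irreducible
mass.\footnote{The matching between a worldline and the field around it is
polynomial in its mass. It can therefore be read off from a black hole and
continued to $m_2<0$.} Without spins $K$ is homogeneous of degree two in
the masses, so (\ref{law}) yields
\begin{equation}
K_0=\frac{\sigma_1+\sigma_2}{2t}=\frac{t}{1+t^2}=-\frac{2p^2}{M\Delta}.
\label{K0}
\end{equation}
Define $\gamma=(1-t^2)^{-1/2}=1-M^2/2p$. By (\ref{boost}),
$\partial K_0/\partial M=m^3/\ell^2$ at fixed $p$, whence
\begin{equation}
\frac{\ell}{M}=\gamma^{-1/2}\Big(\frac{1+\gamma}2\Big)^{3/4},\qquad
\eta=-t^2-\frac58t^4+\dots\label{eta}
\end{equation}

The spins are perpendicular to the line of centers, say along
$y=\rho\cos\phi$. At linear order they excite only the twist potential
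$\chi$ of the Killing vector. It obeys $\nabla^i(e^{-4U}\nabla_i\chi)=0$
in the three-metric within the brackets of (\ref{weyl}) \cite{geroch}, and
it makes a gyroscope precess at the rate $\frac12|\nabla\chi|$. Near body
1, after rescaling to local units, the Kerr dipole is
$\chi\simeq2N_1^4S_1y/r_1^3$, where $r_i$ is the flat distance from the
center of rod $i$. Writing $\chi=2N_1^2S_1e^{2U}y\,\Phi$ we get
\begin{equation}
\Big(\partial_\rho^2+\frac3\rho\partial_\rho+\partial_z^2\Big)\Phi=V\Phi,
\qquad V=4(\nabla U)^2+\frac{e^{2k}-1}{\rho^2},\qquad
\Phi=\frac1{r_1^3}+O(t^2),\label{eq}
\end{equation}
with flat gradients from here on. Let $\bar\Phi$ be the corresponding
solution for body 2. The cross term of the quadratic action reduces on
shell to the conserved Wronskian of the two solutions,
\begin{equation}
\delta F=-N_1^2N_2^2S_1S_2\,T,\qquad T=[\Phi,\bar\Phi],
\end{equation}
where
\[
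[u,v]=\frac{r_2^4}4\int_{-1}^1dc_2\,(1-c_2^2)
(v\,\partial_{r_2}u-u\,\partial_{r_2}v),\qquad
c_{1,2}=\frac{z\mp\frac12}{r_{1,2}} .
\]
For $T=1$ this is the leading spin-spin potential. Comparison with
(\ref{boost}), using (\ref{K0}) and (\ref{eta}), gives
\begin{equation}
g_{12}\big|_{1/h=0}=-\gamma^{1/2}\Big(\frac{1+\gamma}2\Big)^{-1/4}
\Big(\frac{1-t^2}{1+t^2}\Big)^3T .\label{match}
\end{equation}
We need $T$ through $t^4$. The mirror map $z\to-z$, $t\to-t$ exchanges the
bodies, so $T$ is even in $t$.

The terms that involve a single rod can be summed exactly. For rod 1 the
Kerr metric gives $\Phi=(R^2-\sigma_1^2)^{-3/2}$, with $R$ half the sum of
the distances to its ends, and so $T=(1-\sigma_1^2)^{-3/2}$. Rod 2 is
analogous. For rod 0 space-time is flat. If $Z$ is the proper distance to
the horizon, then $\chi\propto Z\,\partial_{y'}(\cosh2u/\sinh u)$, with
$\cosh u=1+|{\bf x}-{\bf x}'|^2/2ZZ'$. This is the solution containing
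only odd powers of $|{\bf x}-{\bf x}'|$, as the potential region requires.
It gives $T=(1-3t^2)(1-t^2)^{-3/2}$. Adding the three corrections,
\begin{equation}
T_{single}=1+\tfrac32t^2+\big(\tfrac38+\tfrac38-\tfrac{21}8\big)t^4 .
\label{single}
\end{equation}

For the other terms we must know which homogeneous solutions can be added
to $\Phi$. Power counting settles this. A solution regular at the bodies,
induced at large distances by the masses, is at least of order
$m_iA^4\sim t^5$. The solutions singular at body 1 are
$r_1^{-j-3}G_j(c_1)$, with $G_j$ a Gegenbauer polynomial of index $3/2$.
Their coefficients are polynomials in $\sigma_1$ and in the local external
fields. The response to the regular part of $\Phi$, which is $O(t^2)$,
costs $\sigma_1^3$ and is again $O(t^5)$. The tidal moments
$E_n=\partial_z^n(U-U_1)$ are $O(t)$, except for $E_1=O(t^3)$. By
dimensions they appear as $\sigma_1^{n+j}E_n$, and reflection symmetry
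makes $n+j$ even. Only $\sigma_1^2E_2$ survives, and it rescales $\Phi$
with some universal coefficient. However,
\[
\sigma_1^2E_2=(t^2+2t^3+\dots)(2t-4t^2+\dots)=2t^3+O(t^5),
\]
while for body 2 it is $-2t^3+O(t^5)$. The two rescalings cancel in $T$.
So no homogeneous terms are needed beyond those of the single rods.

Let $c=\nabla r_1\cdot\nabla r_2$ and $s=1+r_1+r_2$. To expand $V$ we use
\[
U_i=-\sigma_i\big(1+\tfrac16\sigma_i^2\partial_z^2+\dots\big)r_i^{-1},\qquad
U_0={\rm const}+A_ir_iP_1-A_i^2r_i^2P_2+\tfrac43A_i^3r_i^3P_3+\dots,
\]
with $A_{1,2}=t/(1\pm t)$ and Legendre polynomials $P_n(c_i)$. The cross
term in $k$ between $-1/r_1$ and $-1/r_2$ is $2(c-1)/d^2$, with $d=1$.
Between $-1/r_1$ and $r_1^nP_n$ it is $2(c_1-1)$, $-2\rho^2/r_1$ and
$-3\rho^2c_1$ for $n=1,2,3$. The coefficients of $t^2$ in $k$, $V$ and
$\Phi$ then split into a piece for each rod and a cross piece,
\begin{equation}
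\begin{array}{c|ccc}
i&k_i&V_i&\Phi_i\\ \hline
0&-\rho^2/2&3&-3/(2r_1)\\
1&-\rho^2/(2r_1^4)&3/r_1^4&3c_1^2/(2r_1^5)\\
2&-\rho^2/(2r_2^4)&3/r_2^4&-3/(2r_1r_2^2)
\end{array}
\end{equation}
\begin{eqnarray}
k_\times&=&-\frac{4\rho^2}{r_1r_2s},\qquad
V_\times=-8\Big(\frac{c}{r_1^2r_2^2}-\frac{c_1}{r_1^2}+\frac{c_2}{r_2^2}
+\frac1{r_1r_2s}\Big),\label{Vx}\\
\Phi_\times&=&\frac{2c}{r_1^3}-\frac{2c_1}{r_1^3}+\frac4{r_1r_2}
-\frac8{r_2s}+\frac4{r_1^2s}.\label{Px}
\end{eqnarray}
One checks by differentiation that the operator in (\ref{eq}) maps
$\Phi_i$ to $V_i/r_1^3$. The $\bar\Phi_i$, with sources $V_i/r_2^3$, follow
from the mirror map $r_1\leftrightarrow r_2$, $c_1\leftrightarrow-c_2$.
Apart from single rod terms, the coefficient of $t^4$ in $V$ is
$2(\sum_ik_i)^2/\rho^2+\tilde V$, with
\begin{eqnarray}
\tilde V&=&\frac{16c}{r_1^2r_2^2}-V_\times
+\bigg\{(20c_1^3-14c_1)\Big(\frac1{r_1^4}+4\Big)
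+\frac{24c_1^2-12}{r_1}\nonumber\\
&&-\frac43\nabla\frac{3c_1^2-1}{r_1^3}\cdot\nabla\frac1{r_2}
-\frac{2(r_1-c_1)}{r_1^4r_2}+\mbox{mirror}\bigg\}.\label{Vt}
\end{eqnarray}

We do not need $\Phi$ at order $t^4$. Apply Green's identity outside two
balls $r_i<\epsilon$, discard powers of $\epsilon$, and set
$L=-\ln\epsilon$. The finite surface terms that contain the fourth order
fields come only from homogeneous solutions, and these are already
included in (\ref{single}). Hence
\begin{equation}
T=T_{single}-t^2\big\langle V_\times/r_1^3\big\rangle
-t^4\Big(\big\langle\tilde V/r_1^3\big\rangle+\Sigma\Big),\qquad
\Sigma={\sum_{i,j}}'(B_{ij}+H_{ij}).\label{T}
\end{equation}
The sum runs over $i,j\in\{0,1,2,\times\}$, omitting $00$, $11$ and $22$,
and
\[
B_{ij}=\langle V_i\Phi_j\rangle-[\Phi_j,\bar\Phi_i],\qquad
H_{ij}=\Big\langle\frac{2k_ik_j}{\rho^2r_1^3}\Big\rangle,\qquad
\langle u\rangle=\frac14\int dr_1dr_2\,\frac{r_1\rho^2}{r_2^2}\,u .
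\]
The domain is $|r_1-r_2|\le1\le r_1+r_2$, where
$4\rho^2=[(r_1+r_2)^2-1][1-(r_1-r_2)^2]$. All integrands are rational in
$r_1$ and $r_2$. Two useful formulas are
\begin{eqnarray}
\langle r_1^nG_j(c_1)\rangle&=&\frac{G_j(-1)}{(n+j+5)(j-n-2)},\label{r1}\\
\langle r_1^ar_2^{b+3}\rangle&=&\frac{\sqrt\pi}8\,
\frac{\Gamma(\frac{a+5}2)\Gamma(\frac{b+5}2)\Gamma(-\frac{a+b+5}2)}
{\Gamma(-\frac a2)\Gamma(-\frac b2)\Gamma(\frac{a+b+10}2)}.\label{r2}
\end{eqnarray}
The integrals with $s$ in the denominator are done first in $r_1$, which
leaves rational functions and a single logarithm.

Taking the terms of (\ref{Vx}) in order,
$\langle V_\times/r_1^3\rangle=0-2-2-2=-6$. The first term of (\ref{Vt})
and those in its second line integrate to zero by (\ref{r2}). The rest
give
\begin{equation}
\big\langle\tilde V/r_1^3\big\rangle=6+2\big(-\tfrac73+\tfrac43-2\big)=0 .
\end{equation}
The nonzero surface terms we need are
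$[\Phi_2,\bar\Phi_0]=[\Phi_2,\bar\Phi_1]=-\frac34$,
$[\Phi_0,\bar\Phi_2]=-\frac3{20}$, $[\Phi_1,\bar\Phi_2]=\frac{93}{20}$ and
$[\Phi_2,\bar\Phi_\times]=\frac32$. Green's identity and the mirror map
relate the $B_{ij}$ in pairs, and we find
\begin{eqnarray}
&&B_{01}+B_{10}+2H_{01}=B_{02}+B_{20}+2H_{02}
=-\tfrac7{225}-\tfrac{14}{15}L,\nonumber\\
&&B_{12}+B_{21}+2H_{12}=-\tfrac{99}{20}-\tfrac{28}{15}L,\qquad
B_{\times0}=B_{0\times}=\tfrac32+\tfrac{9\pi^2}{16},\nonumber\\
&&B_{\times1}=B_{2\times}=-\tfrac{487}{100}-\tfrac35L,\qquad
B_{\times2}=B_{1\times}=-\tfrac{19}4+3L,\nonumber\\
&&2H_{0\times}=\tfrac{\pi^2}8-\tfrac23,\qquad
2H_{1\times}=2H_{2\times}=-\tfrac{214}{225}-\tfrac8{15}L,\nonumber\\
&&H_{\times\times}=\pi^2-\tfrac{80}9,\qquad
B_{\times\times}=\tfrac{1316}{225}-\tfrac{35\pi^2}{12}.\label{list}
\end{eqnarray}
The last entry is assembled from the integrals $\langle uv\rangle$ between
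the terms of (\ref{Vx}) and (\ref{Px}):
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
&\frac c{r_1^3}&\frac{c_1}{r_1^3}&\frac1{r_1r_2}&\frac1{r_2s}&\frac1{r_1^2s}\\ \hline
\frac c{r_1^2r_2^2}&\frac{2L}{15}&\frac L{15}-\frac{13}{900}
&\frac L{15}+\frac{31}{450}&\frac L{20}+\frac7{1200}&\frac1{72}\\
-\frac{c_1}{r_1^2}&\frac{29}{450}-\frac L{15}&-\frac L{15}-\frac{23}{225}
&\frac{\pi^2}{32}&\frac18&\frac38-\frac{\pi^2}{32}\\
\frac{c_2}{r_2^2}&\frac{29}{450}-\frac L{15}&-\frac{\pi^2}{64}
&\frac L{15}+\frac1{450}&\frac L{60}-\frac{43}{3600}&\frac{\pi^2}{64}-\frac1{12}\\
\frac1{r_1r_2s}&\frac1{36}&\frac16-\frac{\pi^2}{32}
&\frac L6+\frac{19}{72}-\frac{\pi^2}{32}&\frac L{12}-\frac1{18}
&\frac{\pi^2}{12}-\frac34
\end{array}
\]
The logarithms cancel in the sum, leaving
$\Sigma=-\frac{967}{36}-\frac{2\pi^2}3$. Thus
\begin{equation}
T=1+\frac{15}2t^2+\Big(\frac{1799}{72}+\frac{2\pi^2}3\Big)t^4+\dots
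\end{equation}
Inserting this in (\ref{match}) and using (\ref{eta}),
\begin{equation}
g_{12}\big|_{1/h=0}=-1+\frac{27}{16}\eta+X\eta^2+\dots,\qquad
X=\frac{12367}{4608}-\frac{2\pi^2}3 .\label{X}
\end{equation}
By (\ref{pred}), the coefficient of $x^2Y^2$ in $f_{12}$ is
$-\frac{779359}{3456}+\frac{245\pi^2}{36}$.

It remains to add the two lowest powers of $\nu$. Write
$f_{12}=f^{(0)}(x)+\nu f^{(1)}(x)+\dots$ A test gyroscope in the Kerr
metric gives $f^{(0)}=-(1-x)/\sqrt{1-3x}$, whose $x^4$ coefficient is
$-\frac{1755}{128}$. Let $q=(m_2\Omega)^{2/3}$. By (\ref{law}), the part
of $1-\Psi_1/\Omega$ linear in $m_1/m_2$ and in $S_2/m_2^2$ is
$q^{3/2}[f^{(1)}+(\frac23q\partial_q-1)f^{(0)}]$, evaluated at $x=q$. Its
$q^{11/2}$ coefficient is given in Sec.~IV\,A of Ref.~\cite{sf}
as\footnote{We quote this value and have not rederived it. Its authors
assume that one regularization parameter vanishes. Their lower order
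coefficients agree with (\ref{data}).}
\begin{equation}
-\frac{89}5+\frac{1585\pi^2}{1024}+\frac{248}5\gamma_E+\frac{504}5\ln2
+\frac{124}5\ln q .
\end{equation}
The $x^4$ coefficient of $f^{(1)}$ is this expression, with $q\to x$, plus
$\frac{2925}{128}$. Acting with $1-\frac23x\partial_x$ on $x^3f_{12}$ now
yields (\ref{main}).\\

Let us finish by comparing the accelerating solution with known results.
Equations (\ref{boost}) and (\ref{K0}) by themselves give
$g_0=-2-\frac18\eta-\frac5{256}\eta^2$ at $1/h=0$. This agrees with
(\ref{gs}), where the last number came from the $\nu^2$ term of the
spinless 4PN energy. Likewise the coefficient $\frac{27}{16}$ in (\ref{X})
reproduces the value fixed by the 4PN spin-spin potential.

The sum (\ref{list}) can also be tested. A small $\omega$ corresponds to
the solution of (\ref{eq}) that approaches a multiple of $e^{-3U_0}$ far
from the bodies. Normalize that multiple to one at body 1, and let
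${\cal D}$ be the Wronskian of this solution with $\Phi$, taken around
body 1. At $1/h=0$,
\[
g_++\frac{\Delta\ell}pg_-
=-\frac{\sigma_1-\sigma_2}\Delta\,\frac{(1+t)^{3/2}}{1+t^2}\,{\cal D}.
\]
The 4.5PN spin-orbit result \cite{anto}, through (\ref{gs}), therefore
demands that the $t^4$ coefficient of ${\cal D}$ be
$\frac{503}{72}+\frac{2\pi^2}3$. On the other hand, an inversion about
body 2 exchanges that body with infinity and preserves (\ref{eq}) at order
$t^2$. The same sum $\Sigma$ thus enters ${\cal D}$, together with first
order integrals and surface terms that add up to $-\frac{159}8$. We omit
these, since (\ref{main}) does not depend on them. The outcome is
\begin{equation}
-\Sigma-\frac{159}8=\frac{503}{72}+\frac{2\pi^2}3,
\end{equation}
as required. Eccentric or precessing orbits at 6PN, and the $S_i^2$ terms,
are not covered by the present calculation.

\begin{thebibliography}{99}
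\bibitem{nrgr} W.~D.~Goldberger and I.~Z.~Rothstein, Phys. Rev. D {\bf 73},
104029 (2006); R.~A.~Porto, Phys. Rev. D {\bf 73}, 104031 (2006).
\bibitem{source} R.~A.~Porto, {\it New results at 3PN via an effective field
theory of gravity}, arXiv preprint (January 2007).
\bibitem{nlo} R.~A.~Porto and I.~Z.~Rothstein, Phys. Rev. Lett. {\bf 97},
021101 (2006); Phys. Rev. D {\bf 78}, 044012 (2008); J.~Steinhoff, S.~Hergt
and G.~Sch\"afer, Phys. Rev. D {\bf 77}, 081501 (2008).
\bibitem{nnlo} J.~Hartung and J.~Steinhoff, Annalen Phys. {\bf 523}, 919
(2011); M.~Levi, Phys. Rev. D {\bf 85}, 064043 (2012).
\bibitem{anto} A.~Antonelli, C.~Kavanagh, M.~Khalil, J.~Steinhoff and J.~Vines,
Phys. Rev. D {\bf 102}, 124024 (2020), arXiv:2010.02018.
\bibitem{n3lo} J.-W.~Kim, M.~Levi and Z.~Yin, arXiv:2112.01509; M.~K.~Mandal,
P.~Mastrolia, R.~Patil and J.~Steinhoff, JHEP {\bf 07}, 128 (2023).
\bibitem{ah} T.~Ahmed and S.~M.~Hasan, arXiv:2611.29670.
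\bibitem{sf} D.~Bini, T.~Damour, A.~Geralico, C.~Kavanagh and M.~van~de~Meent,
arXiv:1809.02516.
\bibitem{bondi} H.~Bondi, Rev. Mod. Phys. {\bf 29}, 423 (1957); W.~B.~Bonnor and
N.~S.~Swaminarayan, Z. Phys. {\bf 177}, 240 (1964).
\bibitem{ik} W.~Israel and K.~A.~Khan, Nuovo Cim. {\bf 33}, 331 (1964).
\bibitem{lmwz} J.~Liu, X.~Ma, X.-P.~Wang and J.-J.~Zhang, arXiv:2612.41258.
\bibitem{poly} J.~Vines, J.~Steinhoff and A.~Buonanno, Phys. Rev. D {\bf 99},
064054 (2019); T.~Damour, Phys. Rev. D {\bf 102}, 024060 (2020).
\bibitem{bbl} L.~Blanchet, A.~Buonanno and A.~Le~Tiec, Phys. Rev. D {\bf 87},
024030 (2013).
\bibitem{geroch} R.~Geroch, J. Math. Phys. {\bf 12}, 918 (1971).
\end{thebibliography}

\end{document}
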